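\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\be}{\mathbf e_1}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\Lv}{L^\infty_{\rm v}(L^2_{\rm h})}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\begin{document}

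\title[Inhomogeneous NS with horizontal dissipation]
{Global well-posedness of 2-D inhomogeneous Navier--Stokes equations with horizontal dissipation: large density variations, vacuum and large shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inhomogeneous incompressible Navier--Stokes system with only horizontal dissipation on $\T\times\R$. Abidi, Gui and Zhang solved it globally when the velocity and the horizontal oscillation of the density are small and there is no vacuum. We remove the smallness of the density oscillation, and we allow vacuum provided that the horizontal average of the density has a positive lower bound. The velocity need only be close to a linearly stable shear flow, which may be large. The solution converges exponentially to an exact shear solution, and the density gradient grows at most linearly, which is optimal. An example shows that our threshold has the optimal order for densities with thin horizontal layers, and that uniqueness can fail beyond it in the presence of vacuum.
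\end{abstract}
\maketitle

\section{Introduction}

We consider an incompressible fluid of variable density whose viscosity acts in the horizontal direction only. On $\Omega=\T\times\R$, with $\T=\R/\mathbb Z$, its density $\rho$, velocity $u=(u^1,u^2)$ and pressure $\Pi$ satisfy
\begin{equation}\label{HINS}
\mbox{(HINS)}\quad
\begin{cases}
\p_t\rho+u\cdot\na\rho=0,\qquad (t,x)\in\R^+\times\Omega,\\
\rho(\p_tu+u\cdot\na u)-\p_1^2u+\na\Pi=0,\\
\dv u=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
For the geophysical origin of anisotropic viscosities, see \cite{CDGG}. We write $\om=\p_1u^2-\p_2u^1$, $\bar f=\int_\T f\,dx_1$ and $f_{\neq}=f-\bar f$.

With the full Laplacian in place of $\p_1^2$, the two-dimensional problem is well understood. We refer to \cite{Lions} for weak solutions, to \cite{PZZ} for densities bounded above and below, and to \cite{CK,DM} for vacuum. For \eqref{HINS} with constant density, global well-posedness was proved by Liang, Zhang and Zhu \cite{LZZ} on $\R^2$ and $\T^2$, and by Cao and Guo \cite{CG} in a channel. Dong, Wu, Xu and Zhu \cite{DWXZ} proved that $u_{\neq}$ decays exponentially on $\Omega$ for small $H^2$ data. The stability of Couette flow is treated in \cite{CG}, and the linear stability of Kolmogorov flow in \cite{YWZ}.

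For variable density, Gao, Peng and Yao \cite{GPY} studied small velocities on $\R^2$ with positive densities that vanish at infinity. The work closest to ours is that of Abidi, Gui and Zhang \cite[Theorem 1.2]{AGZ}. They proved that \eqref{HINS} is globally well-posed if $0<M_1\le\rho_0\le M_2$ and
\begin{equation}\label{AGZ}
\|\rho_{0,\neq}\|_{L^\infty}+\|u_0\|_{H^1}\Bigl(1+\|u_0\|_{H^2}^3+\|\na\rho_0\|_{L^\infty\cap\dot H^1}^3\bigl(1+\|(\p_1u_0,\p_1\om_0)\|_{L^2}^6\bigr)\Bigr)\le\mathfrak c,
\end{equation}
with an exponentially growing bound for $\na\rho$. Thus the fluid is almost stratified and almost at rest. However, for every density $\rho_*$ and every profile $U$,
\begin{equation}\label{shear}
\rho=\rho_*(x_1-tU(x_2),x_2),\qquad u=U(x_2)\be,\qquad \be=(1,0),
\end{equation}
is an exact solution. Our aim is to solve \eqref{HINS} globally near all the linearly stable members of this family.

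\medskip
\noindent\textbf{Main results.}
From now on $\|\cdot\|$ is the $L^2$ norm, $\si=\sqrt\rho$ and $\jt=1+t$. We fix $0<m\le M$. The data are called \emph{admissible} if
\begin{gather}
0\le\rho_0\le M,\qquad \na\si_0\in L^\infty,\qquad \na^2\si_0\in L^2,\label{A1}\\
u_0\in H^2,\quad \dv u_0=0,\quad \p_1^2u_0-\na\Pi_0=\si_0h\quad\text{for some }h,\na\Pi_0\in L^2.\label{A2}
\end{gather}
The last relation is the analogue of the compatibility condition of \cite{CK}. If $\inf\rho_0>0$, it always holds, with $h=\p_1^2u_0/\si_0$. A \emph{strong solution} is a solution with bounded density such that $u\in L^2(0,T;H^2\cap W^{1,\infty})$ and $\p_tu,\na\Pi\in L^2(0,T;L^2)$ for all $T$ in its interval of existence. We set
\[
\cN\eqdef1+\|\p_2\si_0\|_{L^\infty}+\|\p_1\si_0\|_{L^\infty}^2+\|\p_2^2\si_0\|^{\frac23}+\|\p_1\p_2\si_0\|+\|\p_1^2\si_0\|^2+\|\p_2\om_0\|.
\]

\begin{thm}\label{thm1}
Let $(\rho_0,u_0)$ be admissible, with $\bar\rho_0\ge m$ and $M\|\p_2\bar u_0^1\|_{L^\infty}\le L<8\pi^2$. Let $\delta$ be either of the two numbers
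\begin{gather}
\|u_{0,\neq}\|_{H^1}\Bigl(\|\p_2\om_0\|^3+\bigl(1+\|\na\si_0\|_{L^\infty\cap\dot H^1}\bigr)^3\bigl(1+\|(\p_1\om_0,h)\|\bigr)^{\frac32}\Bigr),\label{small1}\\
\|\p_1\om_0\|+\cN\|h\|.\label{small2}
\end{gather}
There are $\mathfrak c,\gamma,C>0$, depending only on $m,M,L$, such that if $\delta\le\mathfrak c$, then \eqref{HINS} has a unique global strong solution, and
\begin{equation}\label{concl1}
\|\p_1u(t)\|\le Ce^{-\gamma t}\|\p_1u_0\|,\qquad \|\bar\rho(t)-\bar\rho_0\|_{L^\infty}\le C\delta^{\frac12}.
\end{equation}
Moreover, there are $U_\infty\in H^2(\R)$, a bounded function $\rho_\infty$ and a constant $C_0$ depending on the data such that
\begin{gather}
\|\p_1\si(t)\|_{L^\infty}+\jt^{-1}\|\p_2\si(t)\|_{L^\infty}+\jt^{-2}\|\na^2\si(t)\|\le C_0,\label{concl2}\\
\|u(t)-U_\infty\be\|_{H^1\cap L^\infty}+\|\rho(t)-\rho_\infty(x_1-tU_\infty(x_2),x_2)\|_{L^\infty}\le C_0e^{-\gamma t}.\label{concl3}
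\end{gather}
If $\inf\rho_0>0$, then $u$ is bounded and continuous from $[0,\infty[$ to $H^2$.
\end{thm}

\begin{rmk}
(1) No smallness is required of the density. By interpolation and $\p_1u_0^1=-\p_2u_0^2$, the number \eqref{small1} is small as soon as $\|u_0^2\|$ is small in terms of the other norms.

(2) The theorem covers the data of \cite[Theorem 1.2]{AGZ}, even after deleting the first term of \eqref{AGZ}. Indeed, for those data $\|\p_2\bar u_0^1\|_{L^\infty}^2\le\|u_0\|_{H^1}\|u_0\|_{H^2}\le\mathfrak c$ and $\|h\|\lesssim\|\p_1\om_0\|$. Also $\|\na\si_0\|_{L^\infty\cap\dot H^1}\lesssim\|\na\rho_0\|_{L^\infty\cap\dot H^1}$, by the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\na f\|_{L^4}^2\le C\|f\|_{L^\infty}\|\na^2f\|.
\end{equation}

(3) The solutions \eqref{shear} attain the growth rates in \eqref{concl2}.
\end{rmk}

The bound $L<8\pi^2$ only serves to ensure linear stability. A \emph{reference pair} $(\rho_*,U)$ consists of a density satisfying \eqref{A1} and $\bar\rho_*\ge m$, and of $U\in H^2(\R)$. For $\theta\in H^2(\R)$, put $\varrho=\rho_*(x_1-\theta(x_2)-tU(x_2),x_2)$ and consider
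\begin{equation}\label{lin}
\varrho\,(\p_tw+U\p_1w+U'w^2\be)-\p_1^2w+\na q=f,\qquad\dv w=0,\qquad w|_{t=0}=w_0.
\end{equation}
For $f=0$ this is the linearized momentum equation. It does not involve the density perturbation, since \eqref{shear} has zero acceleration. We call the pair \emph{$K$-stable} if, for $f=0$, all $\theta$ and all solenoidal $w_0\in L^2$ with $\p_1w_0\in L^2$,
\begin{equation}\label{Kstable}
\int_0^\infty\|\p_1w\|^2\,dt\le K\|\p_1w_0\|^2 .
\end{equation}
For $\la\ge1$, let $\na_\la=(\la\p_1,\p_2)$ and
\begin{equation}\label{RAB}
\begin{aligned}
R&\eqdef\la^2+\|\na_\la\si_0\|_{L^\infty}+\bigl(\la\|\na_\la^2\si_0\|\bigr)^{\frac12},\qquad \ve\eqdef\|u_0-U\be\|+\|\p_1u_0\|,\\
\cA&\eqdef\|\om_0+U'\|+(R+\|U''\|)\ve,\\
\cB&\eqdef\|U''\|+\|\p_2\om_0\|+R\bigl(1+\|\p_1\om_0\|+R\|h\|\bigr).
\end{aligned}
\end{equation}

\begin{thm}\label{thm2}
Let $(\rho_*,U)$ be $K$-stable. There are $\mathfrak c,\gamma,C>0$, depending only on $m,M,K$ and a bound for $\|U'\|_{L^\infty}$, with the following property. If $(\rho_0,u_0)$ is admissible and, for some $\la\ge1$,
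\begin{equation}\label{small}
\|\rho_0-\rho_*\|_{L^\infty}\le\mathfrak c,\qquad\delta\eqdef\la^{-2}\cA\cB\le\mathfrak c,
\end{equation}
then all the conclusions of Theorem \ref{thm1} hold, and $\|u(t)-U\be\|\le C\ve$.
\end{thm}

The next proposition exhibits stable pairs and shows that linear stability is necessary.

\begin{prop}\label{prop-lin}
Let $(\rho_*,U)$ be a reference pair.

{\rm(i)} If $M\|U'\|_{L^\infty}\le L<8\pi^2$, the pair is $K$-stable with $K=M/(8\pi^2-L)$.

{\rm(ii)} If $\rho_*=\rho_*(x_2)$, the pair is $K$-stable for some $K$ if and only if
\begin{equation}\label{Ray}
(z+ikU)\bigl((\rho_*\psi')'-k^2\rho_*\psi\bigr)-ik(\rho_*U')'\psi+k^2(\psi''-k^2\psi)=0
\end{equation}
has no solution $\psi\in H^1(\R)\setminus\{0\}$ with $k\in2\pi\mathbb Z\setminus\{0\}$ and $\operatorname{Re}z\ge0$. This holds if $\rho_*=1$ and $\|U''\|_{L^\infty}<8\pi^3$, whatever the size of $U$ and $U'$.

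{\rm(iii)} Let $\inf\rho_*>0$. Suppose that for all $\theta\in H^2(\R)$, all solenoidal $w_0\in H^2$ and all sufficiently small $\mu>0$, the data $(\rho_*(x_1-\theta(x_2),x_2),U\be+\mu w_0)$ have a global strong solution satisfying the first inequality of \eqref{concl1}, with fixed $C,\gamma$. Then the pair is $C^2/(2\gamma)$-stable.
\end{prop}

Finally, the factor $\cN$ in \eqref{small2} cannot be replaced by any $o(\cN)$, with or without vacuum.

\begin{thm}\label{thm3}
There is $m>0$ such that for every large $N$ there are smooth admissible data with
\[
\rho_0\le1,\quad\bar\rho_0\ge m,\quad\bar u_0=0,\quad\cN\le CN,\quad\|u_0\|_{H^s}+\|h\|\le C_sN^{-1}\quad\text{for all }s,
\]
for which \eqref{HINS} has infinitely many global strong solutions. The data $(1+\rho_0,u_0)$ satisfy the same bounds on $\cN$ and $h$, and their strong solution satisfies $\sup_t\|\bar\rho(t)-\bar\rho(0)\|_{L^\infty}\ge m$.
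\end{thm}

\begin{rmk}
The solutions in the first assertion differ only inside the vacuum. We do not decide whether solutions with $\inf\rho_0>0$ and large $u_{0,\neq}$ remain smooth.
\end{rmk}

\noindent\textbf{Challenges and methodology.}
In \cite{AGZ}, the terms containing $\rho_{\neq}$ are absorbed as errors in the equation for $u_{\neq}$. We keep the whole density in the principal part. On long time intervals the density is uniformly close to a sheared copy of $\rho_*$, and the exponential decay of $\p_1u$ then follows from \eqref{Kstable} by the argument of Datko \cite{Datko}. Since $\p_2u^1$ is the only entry of $\na u$ that does not decay, the system for $\na\si$ is almost triangular, and $\na\si$ grows linearly. The parameter $\la$ allows $\p_2u^1$ to become large in thin layers, which is what gives the optimal threshold.

The unknown $\sqrt\rho$ is used in \cite{GPY}, and density-weighted Poincar\'e inequalities are standard for flows with vacuum; see \cite{DM}. Material derivative estimates go back to Hoff \cite{Hoff}. In them we treat the pressure as in \cite[Section 2]{AGZ}, which concerns a different anisotropic model.

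\medskip
\noindent\textbf{Notations.}
We put $D_t=\p_t+u\cdot\na$, $\na^\perp=(-\p_2,\p_1)$ and $\|f\|_\cH=\|f\|+\|\p_1f\|$. The space $\cV$ consists of the solenoidal fields with finite $\cH$ norm, and $(\cdot|\cdot)$ is the $L^2$ inner product. The indices h and v refer to $x_1$ and $x_2$. Unless otherwise stated, $C$ and the constants in $\lesssim$ depend only on $m,M,K$ and a bound for $\|U'\|_{L^\infty}$.

\section{The linearized system}

\begin{lem}\label{lem-ineq}
One has $2\pi\|f_{\neq}\|\le\|\p_1f\|$ and
\begin{equation}\label{aniso}
\|f\|_{L^2_{\rm v}(L^\infty_{\rm h})}\le\|f\|_\cH,\qquad\|f\|_{\Lv}^2\le\|f\|\|\p_2f\|,\qquad\|f\|_{L^\infty}^2\lesssim\|f\|_\cH\|\p_2f\|_\cH.
\end{equation}
If $0\le\rho\le2M$ and $\bar\rho\ge m/4$, then
\begin{equation}\label{Poin}
\|f\|_\cH\lesssim\|\sqrt\rho f\|+\|\p_1f\|.
\end{equation}
A solenoidal field $w\in L^2$ has $\overline{w^2}=0$, is orthogonal to all gradients in $L^2$, and satisfies $\|\na w\|=\|\curl w\|$.
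\end{lem}

\begin{proof}
The first inequalities follow from the one-dimensional Poincar\'e and Sobolev inequalities. For \eqref{Poin}, use $\bar\rho^{1/2}|\bar f|\le\|\sqrt\rho f\|_{L^2_{\rm h}}+\sqrt{2M}\|f_{\neq}\|_{L^2_{\rm h}}$. The last assertions follow by Fourier transform.
\end{proof}

A solution of \eqref{lin} on $[0,\tau]$ means $w\in L^2(0,\tau;\cV)$ such that, for all $\phi\in\cV$,
\[
\frac d{dt}(\varrho w|\phi)=(\varrho Uw-\p_1w|\p_1\phi)+(f-\varrho U'w^2\be|\phi),\qquad(\varrho w|\phi)|_{t=0}=(\varrho(0)w_0|\phi).
\]

\begin{lem}\label{lem-lin}
For $w_0\in\cV$ and $f\in L^2(0,\tau;L^2)$, \eqref{lin} has a unique solution. If the pair is $K$-stable, then
\begin{equation}\label{linforce}
\int_0^\tau\|\p_1w\|^2dt\le2K\|\p_1w_0\|^2+C_\tau\int_0^\tau\|f\|^2dt,
\end{equation}
with $C_\tau$ independent of $\theta$.
\end{lem}

\begin{proof}
Extend $w$ and $\varrho$ to $t<0$ by their initial values and mollify in time. Since $\p_t\varrho=-U\p_1\varrho$ is bounded, Friedrichs' commutator lemma shows that every solution satisfies, in integrated form,
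\begin{equation}\label{linen}
\frac12\frac d{dt}\|\sqrt\varrho\,w\|^2+\|\p_1w\|^2=-(\varrho U'w^2|w^1)+(f|w).
\end{equation}
By \eqref{Poin} and Gronwall's inequality, $\|w\|_{L^2(0,\tau;\cH)}\le C_\tau(\|w_0\|+\|f\|_{L^2(0,\tau;L^2)})$. This gives uniqueness. The same bound holds for Galerkin approximations with density $\varrho+1/n$, whose weak limits are solutions. Splitting $w$ into the solutions with data $(w_0,0)$ and $(0,f)$ gives \eqref{linforce}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lin}]
(i) Let $W=\overline{\varrho w^1}/\bar\rho_*$. Testing with $\varphi(x_2)\be$ gives $\bar\rho_*\p_tW=-U'\overline{\varrho w^2}$. Set
\[
\mathcal E=\|\sqrt\varrho\,w\|^2-\int_\R\bar\rho_*|W|^2dx_2=\int_\Omega\varrho\bigl(|w^1-W|^2+|w^2|^2\bigr)dx.
\]
Then \eqref{linen} gives
\[
\tfrac12\mathcal E'+\|\p_1w\|^2=-(\varrho U'w^2|w^1-W)\le\tfrac12\|U'\|_{L^\infty}\mathcal E.
\]
On each horizontal circle, $W$ is the constant closest to $w^1$ in $L^2(\varrho\,dx_1)$. Hence $\mathcal E\le M\|w_{\neq}\|^2\le\frac M{4\pi^2}\|\p_1w\|^2$, and (i) follows by integration in time.

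(ii) Here $\rho_*\ge m$, and the horizontal Fourier modes decouple. If $k^2\ge M\|U'\|_{L^\infty}$, then \eqref{linen} gives $\int_0^\infty k^2\|w_k\|^2dt\le M\|w_k(0)\|^2$. Finitely many $k\ne0$ remain. For these write $w_k=\na^\perp(\psi e^{ikx_1})$ and $\phi=(\rho_*\psi')'-k^2\rho_*\psi$. The map $\psi\mapsto\phi$ is an isomorphism from $H^1(\R)$ onto $H^{-1}(\R)$, and the curl of \eqref{lin} reads
\[
\p_t\phi=A_k\phi\eqdef-\bigl(ikU+k^2\rho_*^{-1}\bigr)\phi+ik(\rho_*U')'\psi+k^2\rho_*^{-1}\rho_*'\psi'.
\]
The first term is multiplication by a bounded Lipschitz function. It is bounded on $H^{-1}$, with spectrum in $\{\operatorname{Re}z\le-k^2/M\}$. The other terms are compact, because $(\rho_*U')'\in L^2$ and, by \eqref{GN}, $\rho_*'\in L^4$. So every spectral value of $A_k$ with $\operatorname{Re}z\ge0$ is an eigenvalue, and gives a solution of \eqref{Ray}. If there is none, $e^{tA_k}$ decays exponentially, and \eqref{Kstable} follows. If there is one, the real part of the corresponding mode violates \eqref{Kstable}. For $\rho_*=1$, \eqref{Ray} gives $\|\phi\|\le|k|^{-1}\|U''\psi\|\le|k|^{-3}\|U''\|_{L^\infty}\|\phi\|$, which proves the last assertion.

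(iii) The field $w_\mu=(u-U\be)/\mu$ solves
\[
\rho D_tw_\mu+\rho U'w_\mu^2\be-\p_1^2w_\mu+\na q_\mu=0.
\]
It is therefore bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;\cV)$ for each $T$. From $D_t(\rho-\varrho)=-\mu w_\mu\cdot\na\varrho$ we get $\rho-\varrho\to0$ in $L^\infty(0,T;L^2)$. Passing to the limit in the conservative form, we see that $w_\mu$ converges weakly to the solution of \eqref{lin} with $f=0$. Lower semicontinuity gives \eqref{Kstable} for $w_0\in H^2$, and density gives it for $w_0\in\cV$.
\end{proof}

\section{Global estimates for (HINS)}\label{sec-apriori}

In this section $(\rho,u)$ is a smooth solution on $[0,T^*[$, in the sense of Lemma \ref{lem-local}, with $\inf\rho_0>0$ and $\rho_0\le2M$. No constant depends on $\inf\rho_0$. We fix $T<T^*$ and write
\[
g=D_tu,\qquad v=u-U\be,\qquad\zeta=\curl v=\om+U',\qquad Z=\|v\|+\|\zeta\|_\cH.
\]
The letter $I$ denotes any subinterval of $[0,T]$ of length at most $1$. For a function of time, $F=\cO(A)$ means that $\|e^{\kappa t}F\|_{L^2(0,T)}\le CA$, where $\kappa>0$ has the same dependence as $C$. This property is preserved under multiplication by powers of $\jt$, and it implies $\|F\|_{L^1(0,T)}\lesssim A$.

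\begin{prop}\label{prop-main}
Let $(\rho_*,U)$ be $K$-stable and let \eqref{small} hold with $\mathfrak c$ small enough. Then \eqref{concl1} holds on $[0,T]$, and
\begin{equation}\label{main}
\begin{gathered}
\|v\|\lesssim\ve,\qquad\|\p_1\si\|_{L^\infty}+\jt^{-1}\|\p_2\si\|_{L^\infty}\lesssim R,\qquad\|\na^2\si\|\lesssim R\cB\jt^2,\\
Z+R\|\si g\|\lesssim\cB/R,\qquad R\|g\|_\cH+\|(\si D_t\om,\p_2(\si g))\|=\cO(\cB/R),\\
\|\si\p_2\om\|+\|\p_2\om\|_{L^2(I;\cH)}\lesssim\cB,\qquad\|\na v\|_{L^2(I;L^\infty)}\lesssim\la.
\end{gathered}
\end{equation}
\end{prop}

We shall often use the following consequences of \eqref{RAB} and \eqref{small}:
\begin{equation}\label{param}
1\le\la^2\le R\le\cB,\qquad R\ve\le\cA\le\cA\cB/R\le\delta.
\end{equation}
Define
\begin{gather*}
P=\la^{-1}\bigl(\|\na v\|_{L^\infty}+R\|\bar v^1\|_{L^\infty}\bigr),\qquad
Q=\la\|\p_1u\|_{L^\infty}+\la^{-1}R\|u^1_{\neq}\|_{L^\infty}+R\|u^2\|_{L^\infty},\\
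\mathfrak S(T)=\sup_I\bigl(\|Z\|_{L^4(I)}+\|P\|_{L^2(I)}\bigr)+\int_0^T\jt Q\,dt.
\end{gather*}
The function $\mathfrak S$ is continuous and $\mathfrak S(0)=0$. We assume
\begin{equation}\label{boot}
\mathfrak S(T)\le\eta
\end{equation}
and prove $\mathfrak S(T)\lesssim\delta^{1/2}$. The number $\eta\le1$ is fixed in Lemma \ref{lem-u}, and $\mathfrak c\le\eta$ is fixed last.

\subsection{Estimate of the density}

\begin{lem}\label{lem-rho}
Under \eqref{boot}, one has $\la\|\p_1\si\|_{L^\infty}+\jt^{-1}\|\p_2\si\|_{L^\infty}\lesssim R$ and
\begin{equation}\label{hess}
\|\na^2\si(t)\|\lesssim R\jt^2\Bigl(\frac R\la+\int_0^t\Bigl(\langle s\rangle\bigl(\la^2\|\p_1^2u\|+\|\p_1\om\|\bigr)+\frac{\|\p_2\om\|}{\la\langle s\rangle^2}\Bigr)ds\Bigr).
\end{equation}
With $\Theta(t,x_2)=\int_0^t\bar u^1ds$, one also has
\begin{equation}\label{close}
\|\rho(t)-\rho_0(x_1-\Theta(t,x_2),x_2)\|_{L^\infty}\lesssim\mathfrak S(T).
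\end{equation}
\end{lem}

\begin{proof}
Let $\ell(t)=\jt+\la^{-1}\int_0^t\|\p_2u^1\|_{L^\infty}ds$ and $\Lambda=\operatorname{diag}(1,1/\ell)$. By \eqref{boot}, $\jt\le\ell\lesssim\jt$. Since $D_t\si=0$, the vector $\xi=\Lambda\na_\la\si$ solves
\[
D_t\xi=\mathsf M\xi,\qquad\mathsf M=-\begin{pmatrix}\p_1u^1&\la\ell\,\p_1u^2\\ (\la\ell)^{-1}\p_2u^1&\ \ell'/\ell-\p_1u^1\end{pmatrix}.
\]
As $(\la\ell)^{-1}|\p_2u^1|\le\ell'/\ell$, the maximum norm of any solution of this system grows at a rate at most $C\jt Q$. By \eqref{boot}, the forward fundamental matrices along trajectories are uniformly bounded. This proves the first assertion.

The matrix $\Xi=\Lambda(\na_\la^2\si)\Lambda$ solves $D_t\Xi=\mathsf M\Xi+\Xi\mathsf M^T-\Lambda F\Lambda$, where $F=\sum_j\p_j\si\,\na_\la^2u^j$. The first assertion and $\p_2u^2=-\p_1u^1$ give
\[
\|\Lambda F\Lambda\|\lesssim R\jt\bigl(\la^2\|\p_1^2u\|+\|\p_1\p_2u^1\|\bigr)+\la^{-1}R\jt^{-2}\|\p_2^2u^1\|.
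\]
The flow preserves measure and $\|\Xi(0)\|\le R^2/\la$, so Duhamel's formula gives \eqref{hess}. Finally,
\[
D_t\bigl[\rho_0(x_1-\Theta,x_2)\bigr]=(u^1_{\neq}-u^2\p_2\Theta)\,\p_1\rho_0+u^2\p_2\rho_0,
\]
with $\na\rho_0$ evaluated at $(x_1-\Theta,x_2)$. Since $|\p_2\Theta|\le\la\ell$ and $|\na_\la\rho_0|\lesssim R$, this is bounded by $C\jt Q$, and \eqref{close} follows.
\end{proof}

For small $\eta$, \eqref{close} and \eqref{small} give $\bar\rho\ge m/2$, so \eqref{Poin} is available. Moreover, for $t_0\le t\le t_0+\tau$,
\begin{equation}\label{close2}
\bigl\|\rho(t)-\rho_*\bigl(x_1-\Theta(t_0,x_2)-(t-t_0)U(x_2),x_2\bigr)\bigr\|_{L^\infty}\lesssim\eta+\mathfrak c+\int_{t_0}^tP\,ds\le C_\tau\eta.
\end{equation}

\subsection{Estimates of $\p_1u$ and $D_tu$}

Put $Z_*=1+\sup_{[0,T]}Z$.

\begin{lem}\label{lem-u}
Under \eqref{boot} with $\eta$ small enough, $\|\p_1u(t)\|\lesssim e^{-\gamma t}\|\p_1u_0\|$ and
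\begin{equation}\label{est-g}
\|\si g\|=\cO(\ve),\qquad\sup_{[0,T]}\|\si g\|\lesssim\|h\|+\ve Z_*,\qquad\|g\|_\cH=\cO(\|h\|+\ve Z_*).
\end{equation}
\end{lem}

\begin{proof}
The two terms in $\rho g=\p_1^2u-\na\Pi$ are orthogonal. With Lemma \ref{lem-ineq} and $\p_2u^2=-\p_1u^1$, this gives
\begin{equation}\label{ell}
\|\p_1u\|_\cH+\|\na\Pi\|+\|\p_1u^2\|_{\Lv}\lesssim\|\si g\|,\qquad\|u^2\|_{\Lv}\lesssim\|\p_1u\|.
\end{equation}
Also $\|\p_1u\|_{\Lv}+\|\p_2v\|_\cH+\|v\|_{L^\infty}\lesssim Z$. Writing $F\cdot\na u=F^1\p_1u+F^2\p_2v+F^2U'\be$, we obtain from \eqref{aniso}, for any vector field $F$,
\begin{equation}\label{prod}
\|F\cdot\na u\|\lesssim(1+Z)\bigl(\|F\|_\cH+\|\dv F\|\bigr).
\end{equation}
A direct computation gives $\dv g=2\p_1u\cdot\na u^1=2\dv(u^2\p_2u)$. We apply \eqref{prod} to $F=\p_1u$ and $F=(0,u^2)$, and obtain
\begin{equation}\label{prod2}
\|\p_1u\cdot\na u\|+\|\dv g\|\lesssim(1+Z)\|\si g\|,\qquad\|u^2\p_2u\|\lesssim(1+Z)\|\p_1u\|.
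\end{equation}

\noindent\textbf{$\bullet$ The estimate of $E_1\eqdef\|\p_1u\|^2$.}
Testing the momentum equation with $g$ gives
\[
\tfrac12E_1'+\|\si g\|^2=-(\p_1u\cdot\na u|\p_1u)-2(\na\Pi|u^2\p_2u)\lesssim(1+Z)\|\si g\|E_1^{\frac12}.
\]
Hence $E_1'+\|\si g\|^2\lesssim(1+Z^2)E_1$, and by \eqref{boot},
\begin{equation}\label{E1}
E_1(t)+\int_s^t\|\si g\|^2\le C_\tau E_1(s)\qquad\text{for }0\le t-s\le\tau.
\end{equation}

\noindent\textbf{$\bullet$ The estimate of $g$.}
Applying $D_t$ to the momentum equation, we get
\[
\rho D_tg-\p_1^2g+D_t\na\Pi=-\p_1(\p_1u\cdot\na u)-\p_1u\cdot\na\p_1u.
\]
A traceless $2\times2$ matrix has a traceless cube. Hence $D_t\dv g=D_t\operatorname{tr}(\na u)^2=2\operatorname{tr}(\na u\na g)$, and $\dv D_tg=3\dv(g\cdot\na u)$. It follows that
\[
(D_t\na\Pi|g)=2\frac d{dt}(\na\Pi|u^2\p_2u)-3(\na\Pi|g\cdot\na u).
\]
Thus $E_2\eqdef\|\si g\|^2+4(\na\Pi|u^2\p_2u)$ satisfies
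\[
\tfrac12E_2'+\|\p_1g\|^2=(\p_1u\cdot\na u|\p_1g)-(\p_1u\cdot\na\p_1u|g)+3(\na\Pi|g\cdot\na u).
\]
The middle term is bounded by
\[
\bigl(\|\p_1u^1\|_{\Lv}\|\p_1^2u\|+\|\p_1u^2\|_{\Lv}\|\p_1\p_2u\|\bigr)\|g\|_\cH\lesssim Z\|\si g\|\|g\|_\cH.
\]
By \eqref{ell}--\eqref{prod2}, the other two are bounded by $C(1+Z)\|\si g\|\|g\|_\cH+C(1+Z)^2\|\si g\|^2$. Using \eqref{Poin} and Young's inequality, we find
\[
E_2'+\|\p_1g\|^2\lesssim(1+Z^2)\|\si g\|^2,\qquad\bigl|E_2-\|\si g\|^2\bigr|\le\tfrac12\|\si g\|^2+C(1+Z^2)E_1.
\]
Therefore $E_2'+\|\p_1g\|^2\lesssim(1+Z^2)\max(E_2,0)+(1+Z^4)E_1$. Gronwall's inequality, \eqref{boot} and \eqref{E1} give, for $0\le t-s\le\tau$,
\begin{equation}\label{E2}
\|\si g(t)\|^2+\int_s^t\|g\|_\cH^2\le C_\tau\Bigl(\|\si g(s)\|^2+\bigl(1+Z(s)^2+Z(t)^2\bigr)E_1(s)\Bigr).
\end{equation}

\noindent\textbf{$\bullet$ The exponential decay.}
Let $3\le t-s\le\tau$ and $J=[s+1,t-1]$. Apply \eqref{E2} on $[s',t']$, and average over $s'\in[s,s+1]$ and $t'\in[t-1,t]$. With \eqref{E1} and \eqref{boot}, this gives $\int_J\|g\|^2\le C_\tau E_1(s)$.

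On $J$, the field $v$ solves \eqref{lin} with initial time $s+1$, with $\theta=\Theta(s+1,\cdot)$, and with
\[
f=(\varrho-\rho)g-\varrho\,v\cdot\na v.
\]
Here $\|v\cdot\na v\|\le\|v^1\|_{L^\infty}\|\p_1u\|+\|u^2\|_{\Lv}\|\p_2v\|_\cH\lesssim ZE_1^{1/2}$. By \eqref{close2}, we obtain $\int_J\|f\|^2\le C_\tau\eta^2E_1(s)$. Lemma \ref{lem-lin} now gives $\int_JE_1\le(C+C_\tau\eta^2)E_1(s)$, with $C$ independent of $\tau$. By \eqref{E1} with $\tau=1$, we also have $\int_s^{s+1}E_1\lesssim E_1(s)$ and $\int_{t-1}^tE_1\lesssim\int_{t-2}^{t-1}E_1$. So, if $C_\tau\eta^2\le1$,
\begin{equation}\label{Datko}
\int_s^tE_1\le K_1E_1(s)\qquad\text{for }0\le t-s\le\tau,
\end{equation}
with $K_1$ independent of $\tau$; the case $t-s\le3$ is covered by \eqref{E1}.

Since $E_1(t)\lesssim\int_{t-1}^tE_1$ for $t\ge1$, we deduce $E_1(t)\le K_2E_1(s)$ in the same range, with $K_2$ independent of $\tau$. Consequently
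\[
\tau E_1(s+\tau)\le K_2\int_s^{s+\tau}E_1\le K_1K_2E_1(s).
\]
We fix $\tau=3+2K_1K_2$, and then $\eta$. Iteration gives $E_1(t)\le2K_2\,2^{-t/\tau}E_1(0)$, and \eqref{E1} gives $\|\si g\|=\cO(\ve)$.

At $t=0$, the field $\si_0(\si_0g-h)$ is a gradient, so it is orthogonal to $g-2u_0^2\p_2u_0$. By \eqref{prod2}, $\|\si g(0)\|\lesssim\|h\|+\ve Z_*$. The rest of \eqref{est-g} follows from \eqref{E2}: we take $s=0$ if $t\le2$, and we average over $s\in[t-2,t-1]$ if $t\ge2$.
\end{proof}

\subsection{Estimate of the vorticity}

Put
\[
Y=\sup_{[0,T]}\|\si\p_2\om\|+\|\p_1\p_2\om\|_{L^2(0,T;L^2)},\qquad X=\cB/R+\ve Y.
\]
By \eqref{Poin} and \eqref{param}, $\|\p_2\om\|_{L^2(I;\cH)}\lesssim Y$ and $R\le RX\le\cB+\delta Y$.

\begin{lem}\label{lem-om}
Under \eqref{boot} with $\mathfrak c$ small enough, $Y\lesssim\cB$, $X\lesssim\cB/R$, and
\begin{gather}
\|v\|\lesssim\ve,\qquad\sup_{[0,T]}\|\si\zeta\|+\|\p_1\om\|_{L^2(0,T;L^2)}\lesssim\cA,\label{om0}\\
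Z_*\lesssim X,\qquad R\|g\|_\cH+\|(\si D_t\om,\p_1^2\om,\p_2(\si g))\|=\cO(X).\label{om1}
\end{gather}
\end{lem}

\begin{proof}
The curl of the momentum equation is
\begin{equation}\label{vort}
\rho D_t\om-\p_1^2\om=-2\na^\perp\si\cdot\si g.
\end{equation}

\noindent\textbf{$\bullet$ The estimate of $v$ and $\zeta$.}
We have $\rho D_tv-\p_1^2v+\na\Pi=-\rho U'u^2\be$. Hence $\|\si v(t)\|\lesssim\ve+\int_0^t\|u^2\|\lesssim\ve$, and $\|v\|\lesssim\ve$ by \eqref{Poin}. Next,
\[
\rho D_t\zeta-\p_1^2\zeta=F\eqdef\rho u^2U''-2\na^\perp\si\cdot\si g.
\]
By \eqref{ell} and Lemmas \ref{lem-rho} and \ref{lem-u}, $\|F\|=\cO((\|U''\|+R)\ve)$. By \eqref{Poin},
\[
\frac d{dt}\|\si\zeta\|^2+\|\p_1\zeta\|^2\lesssim\|F\|\|\si\zeta\|+\|F\|^2,
\]
which proves \eqref{om0}. In particular $Z_*\lesssim1+\sup_{[0,T]}\|\p_1\om\|$.

\smallskip
\noindent\textbf{$\bullet$ The estimate of $\p_1\om$.}
Testing \eqref{vort} with $D_t\om$ gives
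\[
\frac12\frac d{dt}\|\p_1\om\|^2+\|\si D_t\om\|^2=-(\p_1u\cdot\na\om|\p_1\om)-2(\na^\perp\si\cdot g|\si D_t\om).
\]
By \eqref{ell}, $\|\p_1u\cdot\na\om\|\lesssim Q\|\p_1\om\|+\|\si g\|\|\p_2\om\|_\cH$. By \eqref{vort}, $\|\p_1\om\|_\cH\lesssim\|\si D_t\om\|+R\jt\|g\|$. So, for some $c>0$,
\begin{multline*}
\frac d{dt}\|\p_1\om\|^2+c\bigl(\|\p_1\om\|_\cH^2+\|\si D_t\om\|^2\bigr)\\
\lesssim Q\|\p_1\om\|^2+\|\si g\|\|\p_2\om\|_\cH\|\p_1\om\|+R^2\jt^2\|g\|^2.
\end{multline*}
For small $\kappa>0$ we have $\int_0^Te^{\kappa t}\|\si g\|\|\p_2\om\|_\cH dt\lesssim\ve Y$. We multiply by $e^{2\kappa t}$ and use Gronwall's inequality and \eqref{est-g}:
\begin{multline*}
\sup_{[0,T]}e^{\kappa t}\|\p_1\om\|+\|e^{\kappa t}(\si D_t\om,\p_1^2\om)\|_{L^2(0,T;L^2)}\\
\lesssim\|\p_1\om_0\|+\ve Y+R\|h\|+R\ve Z_*\le X+\delta Z_*.
\end{multline*}
For small $\mathfrak c$ this gives $Z_*\lesssim X$, and the left-hand side is at most $CX$. By \eqref{est-g}, $R\|g\|_\cH=\cO(X)$. Finally, $\p_2g^1=\p_1g^2-D_t\om$ and $\p_2g^2=\dv g-\p_1g^1$, so \eqref{prod2} gives
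\[
\|\p_2(\si g)\|\lesssim R\jt\|g\|_\cH+\|\si D_t\om\|+Z_*\|\si g\|=\cO(X).
\]
This proves \eqref{om1}.

\smallskip
\noindent\textbf{$\bullet$ The estimate of $\p_2\om$.}
The preceding bounds, \eqref{hess} and \eqref{param} give
\begin{equation}\label{hess2}
\|\na^2\si\|\lesssim R\jt^2\bigl(R/\la+\la^2\ve+X+Y/\la\bigr)\lesssim\la^{-1}R\jt^2(\cB+Y).
\end{equation}
Differentiating \eqref{vort}, we get
\begin{equation}\label{vort2}
\begin{split}
\rho D_t\p_2\om-\p_1^2\p_2\om={}&\rho\,\p_1u^1\p_2\om-\rho\,\p_2u^1\p_1\om-2\p_2\si\,\si D_t\om\\
&-2\na^\perp\si\cdot\p_2(\si g)-2\p_2\na^\perp\si\cdot\si g.
\end{split}
\end{equation}
Testing with $\p_2\om$ and using \eqref{aniso} for the last term, we obtain
\[
\frac12\frac d{dt}\|\si\p_2\om\|^2+\|\p_1\p_2\om\|^2\le Q\|\si\p_2\om\|^2+CG\|\p_2\om\|_\cH,
\]
where
\[
G=\|\p_2u^1\|_{L^\infty}\|\p_1\om\|+R\jt\|(\si D_t\om,\p_2(\si g))\|+\|\na^2\si\|\|\si g\|^{\frac12}\|\p_2(\si g)\|^{\frac12}.
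\]
Since $\|\p_2u^1\|_{L^2(I;L^\infty)}\lesssim\la\le R$, the first two terms are $\cO(RX)$. By \eqref{hess2}, the third is $\cO\bigl(\la^{-1}R(\ve X)^{1/2}(\cB+Y)\bigr)$. Moreover,
\[
\la^{-2}R^2\ve X\le\la^{-2}\cA(\cB+Y)=\delta(1+Y/\cB).
\]
By \eqref{Poin} and Gronwall's inequality, $Y\lesssim\cB+\|G\|_{L^1(0,T)}+\|G\|_{L^2(0,T)}$. Thus $y=Y/\cB$ satisfies
\[
y\le C_1+C\delta^{\frac12}(1+y)^{\frac32},
\]
and we may take $C_1\ge\sqrt{2M}$. The same inequality holds with $T$ replaced by any $T'\le T$. The number $y$ is continuous in $T'$, and is at most $C_1$ for $T'=0$. Hence $y\le2C_1$ if $\mathfrak c$ is small, and then $X\lesssim\cB/R$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-main}}

By \eqref{om0} and \eqref{Poin}, $\|Z\|_{L^2(I)}\lesssim\cA$. Lemma \ref{lem-om}, \eqref{aniso} and \eqref{param} give
\begin{gather*}
\|Z\|_{L^4(I)}^2\le Z_*\|Z\|_{L^2(I)}\lesssim\cA\cB/R\le\delta,\\
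\int_I\|\na v\|_{L^\infty}^2\lesssim\int_IZ\bigl(\|\p_2\om\|_\cH+\|U''\|\bigr)\lesssim\cA\cB=\la^2\delta,\qquad\int_I\|\bar v^1\|_{L^\infty}^2\lesssim\ve\cA.
\end{gather*}
For the terms of $Q$, we have in the same way
\begin{gather*}
\|\p_1u\|_{L^\infty}\lesssim\|\p_1^2u\|^{\frac12}\|\p_1^2\om\|^{\frac12}=\cO\bigl((\ve\cB/R)^{\frac12}\bigr),\\
\|u_{\neq}\|_{L^\infty}\lesssim\|\p_1u\|^{\frac12}\|\p_1\om\|^{\frac12}=\cO\bigl((\ve\cA)^{\frac12}\bigr),\qquad
\|u^2\|_{L^\infty}\lesssim\|\p_1u\|^{\frac12}\|\p_1^2u\|^{\frac12}=\cO(\ve).
\end{gather*}
By \eqref{param}, $\la^2\ve\cB/R\le\delta$, $\la^{-2}R^2\ve\cA\le\delta^2$ and $R\ve\le\delta$. Therefore $\mathfrak S(T)\le C\delta^{1/2}\le\eta/2$ for small $\mathfrak c$. By continuity, \eqref{boot} holds for all $T<T^*$. Now \eqref{concl1} and \eqref{main} follow from Lemmas \ref{lem-rho}--\ref{lem-om} and \eqref{hess2}. \qed

\medskip
We say that $(\rho,u)$ is \emph{symmetric} if $\rho$ and $u^2$ are even in $x_1$ and $u^1$ is odd in $x_1$.

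\begin{prop}\label{prop-sym}
Let the solution be symmetric, let $U=0$, and let $\delta\le\mathfrak c$. Then the conclusions of Proposition \ref{prop-main} hold with no reference density and no lower bound on $\bar\rho_0$. All constants depend only on $M$.
\end{prop}

\begin{proof}
The omitted assumptions were used only to prove \eqref{Datko} and to apply \eqref{Poin} to $v$, $\zeta$, $\p_2\om$ and $g$. Now $\bar u=0$, so the energy identity gives $2\int_s^tE_1\le\|\si u(s)\|^2\lesssim E_1(s)$, which is \eqref{Datko}. With \eqref{E1}, this gives the decay of $E_1$ as before; in particular $E_1\lesssim1$. The functions $v$, $\zeta$, $\p_2\om$ and $g^1$ have zero horizontal average, so they satisfy \eqref{Poin}. Finally $\overline{g^2}=-2\overline{u^2\p_1u^1}$, so $\|\overline{g^2}\|\lesssim E_1\lesssim\|\si g\|$ by \eqref{ell}. Hence $g$ satisfies \eqref{Poin} too.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec-proof}

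\begin{proof}[Proof of Theorem \ref{thm2}]
We take for $\mathfrak c$ half of the constant in Proposition \ref{prop-main}.

\smallskip
\noindent\textbf{$\bullet$ Existence.}
Choose nonnegative radial mollifiers $\chi_n$ such that $\|\chi_n*\si_0-\si_0\|_{L^\infty}\le1/n$ and $\|\chi_n*u_0-u_0\|_{H^2}\le n^{-2}$. Set
\[
\si_{0,n}=\chi_n*\si_0+\frac2n,\qquad u_{0,n}=\chi_n*u_0,\qquad h_n=\frac{\si_0h+\p_1^2(u_{0,n}-u_0)}{\si_{0,n}}.
\]
These data satisfy \eqref{A2}. Since $\si_{0,n}\ge\si_0+1/n$, we have $\|h_n\|\le\|h\|+1/n$. So the upper limits of their numbers \eqref{RAB} are at most $R,\ve,\cA,\cB$. By \eqref{GN}, Lemma \ref{lem-local} provides smooth solutions $(\si_n^2,u_n)$. For large $n$, Proposition \ref{prop-main} applies to them. As $\si_n\ge1/n$, \eqref{main} implies the continuation criterion \eqref{cont}, so these solutions are global.

By \eqref{main}, on each $[0,T]$ the sequence $u_n$ is bounded in $L^\infty(H^1\cap L^\infty)\cap L^2(H^2\cap W^{1,\infty})$. Also $\p_tu_n$ and $\na\Pi_n$ are bounded in $L^2(L^2)$, and $\si_n$ is uniformly Lipschitz in $(t,x)$. By the Aubin--Lions and Ascoli theorems, along a subsequence $u_n$ converges in $C([0,T];L^2_{\rm loc})$ and $\si_n$ converges locally uniformly, for all $T$. The limit is a global strong solution. It satisfies \eqref{concl1} and \eqref{main} by lower semicontinuity, hence also \eqref{concl2} and $\bar\rho\ge m/2$.

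If $\inf\rho_0>0$, \eqref{main} bounds $u$ in $H^2$. Equation \eqref{vort2} and its analogue for $\p_1\om$ then show that $D_t\na\om\in L^2(0,T;\cH')$, while $\na\om\in L^2(0,T;\cH)$. By Friedrichs' commutator lemma, the spatial mollifications of $\na\om$ form a Cauchy sequence in $C([0,T];L^2)$. Hence $u$ is continuous in $H^2$.

\smallskip
\noindent\textbf{$\bullet$ Large time behavior.}
Here constants may depend on the data. By \eqref{main} and \eqref{prod2},
\[
\|\p_tu\|\le\|g\|+\|u^1\|_{L^\infty}\|\p_1u\|+\|u^2\p_2u\|=\cO(C_0),\qquad\|u\|_{L^2(I;H^2)}\le C_0.
\]
So $u(t)$ converges exponentially in $L^2$ to a field in $H^2$. By \eqref{concl1}, the limit has the form $U_\infty\be$. Let $d=u-U_\infty\be$. Since $|\frac d{dt}\|\na d\|^2|\le2\|\p_tu\|\|\Delta d\|$, the quantity $\|\na d\|^2$ converges exponentially. Its limit is zero, because $\|\na d\|^2\le\|d\|\|\Delta d\|$. As $\|\p_2d\|_\cH\le C_0$, \eqref{aniso} gives the exponential decay of $\|d\|_{L^\infty}$. Finally,
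\[
\bigl\|\p_t\bigl[\rho(t,x_1+tU_\infty(x_2),x_2)\bigr]\bigr\|_{L^\infty}=\|d\cdot\na\rho\|_{L^\infty}\le C_0\jt\|d\|_{L^\infty}.
\]
This proves \eqref{concl3}, after decreasing $\gamma$.

\smallskip
\noindent\textbf{$\bullet$ Uniqueness.}
Let $(\tilde\si^2,\tilde u)$ be another strong solution that agrees with ours up to a time $t_0\ge0$. Constants may now depend on both solutions. Since $\tilde u\in L^2_{\rm loc}(W^{1,\infty})$, the function $\tilde\si$ is Lipschitz in $x$ and continuous in time with values in $L^\infty$. Thus \eqref{Poin} holds for $\tilde\rho=\tilde\si^2$ on some interval $[t_0,t_1]$ with $t_1>t_0$.

Let $w=\tilde u-u$ and $r=\tilde\si-\si$. Then $(\p_t+\tilde u\cdot\na)r=-w\cdot\na\si$, so $\frac d{dt}\|r\|^2\le C\|r\|\|w\|$. Moreover,
\[
\frac12\frac d{dt}\|\tilde\si w\|^2+\|\p_1w\|^2=-\bigl((2r\si+r^2)g\,\big|\,w\bigr)-(\tilde\rho\,w\cdot\na u|w).
\]
Since $r$ and $\p_2r$ are bounded, integration over strips of height $1$ gives $\|r\|_{\Lv}^2\le C\|r\|$. By \eqref{aniso}, the right-hand side above is at most
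\[
C\bigl(\|\si g\|_{\Lv}+\|g\|_\cH\bigr)\|r\|\|w\|_\cH+\|\na u\|_{L^\infty}\|\tilde\si w\|^2.
\]
The first bracket is square integrable in time, by \eqref{main}. We use \eqref{Poin} and apply Gronwall's inequality to $\|\tilde\si w\|^2+\|r\|^2$. This gives $r=0$, $\tilde\si w=0$ and $\p_1w=0$ on $[t_0,t_1]$, and so $w=0$ there. By continuity, the solutions agree for all time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $(\rho_*,U)=(\rho_0,\bar u_0^1)$. This pair is stable by Proposition \ref{prop-lin}(i). We have $u_0-U\be=u_{0,\neq}$ and $\|U''\|\le\|\p_2\om_0\|$.

For \eqref{small1}, take $\la=1$. Put $a=1+\|\na\si_0\|_{L^\infty\cap\dot H^1}$, $b=1+\|(\p_1\om_0,h)\|$ and $z=\|\p_2\om_0\|$. Then $R\lesssim a$, and Young's inequality gives
\[
\cA\cB\lesssim\|u_{0,\neq}\|_{H^1}(a+z)(z+a^2b)\lesssim\|u_{0,\neq}\|_{H^1}\bigl(z^3+a^3b^{\frac32}\bigr).
\]
For \eqref{small2}, take $\la^2=\cN$. Then $R\lesssim\cN$, and $\ve\lesssim\|\p_1^2u_0\|\lesssim\|h\|$ by \eqref{A2}. So $\cA\lesssim\|\p_1\om_0\|+\cN\|h\|$ and $\cB\lesssim\cN$.

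In both cases $\la^{-2}\cA\cB$ is at most a constant times the number $\delta$ of Theorem \ref{thm1}, and Theorem \ref{thm2} applies.
\end{proof}

\section{Optimality of the threshold}

\begin{proof}[Proof of Theorem \ref{thm3}]
We start with a thin wavy band of vacuum that contains no horizontal circle, and we let the flow straighten it.

\smallskip
\noindent\textbf{$\bullet$ The data.}
Let $S\in C^\infty(\R;[0,1])$ vanish exactly on $[-1,1]$ and equal $1$ outside $[-2,2]$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. For $\beta,\mu\in\,]0,1[$ and $N\ge4$, set
\begin{gather*}
\Phi(t,x)=Nx_2+(1+\beta-\mu t)\cos(2\pi x_1),\qquad\si_0=S(\Phi(0,\cdot)),\\
u_0=\frac\mu{2\pi N}\na^\perp\bigl(\chi(x_2)\cosh(2\pi x_2)\sin(2\pi x_1)\bigr).
\end{gather*}
These data are symmetric. The average $\bar\rho_0$ is a fixed continuous function of $Nx_2$, equal to $1$ near infinity, and positive because $1+\beta>1$. So $\bar\rho_0\ge m(\beta)>0$ for all $N$.

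We have $\om_0=0$ for $|x_2|\le1$, and $\si_0=1$ for $|x_2|\ge4/N$. Since $\p_1^2u_0-\na\p_1u_0^1=(0,\p_1\om_0)$, condition \eqref{A2} holds with $h=(0,\p_1\om_0)$. Moreover $\|u_0\|_{H^s}+\|h\|\le C_s\mu/N$, and for $1\le j+k\le2$,
\[
\|\p_1^j\p_2^k\si_0\|_{L^\infty}\le CN^k,\qquad\|\p_1^j\p_2^k\si_0\|\le CN^{k-\frac12}.
\]
Here and below, constants are independent of $N$ and $\beta$. Thus $\cN\le CN$. With $U=0$ and $\la^2=N$, we get $N\le R\le CN$, $\cA\le C\mu$ and $\cB\le CN$. We fix $\mu$ so small that Proposition \ref{prop-sym} applies. The existence proof of Section \ref{sec-proof} preserves symmetry, so it gives a global strong solution satisfying \eqref{main}.

\smallskip
\noindent\textbf{$\bullet$ The motion of the band.}
By \eqref{main}, \eqref{ell} and \eqref{aniso},
\[
\|\p_1u\|_\cH\le C/N,\qquad\|u\|_{L^\infty}\le CN^{-\frac12},\qquad\|g\|_{L^2(0,1;L^2)}\le C/N.
\]
As $\|\na u^2\|=\|\p_1u\|$, it follows that $\|\p_tu^2\|_{L^2(0,1;L^2)}\le C/N$. Also $\|\p_1\na u^2\|=\|\p_1^2u\|$. Hence, for $t\le1$, the function $f=u^2(t)-u_0^2$ satisfies
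\[
\|f\|_{L^\infty}\le C\|f\|^{\frac14}\|\p_1\na f\|^{\frac34}\le Ct^{\frac18}/N.
\]
Consider a trajectory that lies in $\{|x_2|\le1/N\}$ at some time $t\le1$. It stays in $\{|x_2|\le C/N\}$ during $[0,t]$. Along it, at time $s\le t$,
\[
|D_t\Phi|\le|Nu^2-\mu\cos(2\pi x_1)|+C|u^1|\le C_2\bigl(s^{\frac18}+N^{-\frac12}\bigr).
\]
Fix $t_*\in\,]0,1/2]$ with $C_2(2t_*)^{1/8}\le\mu/16$, and put $\beta=\mu t_*/2$ and $m=m(\beta)$. Let $N$ be so large that $C_2N^{-1/2}\le\mu/16$. Define
\[
\Sigma=\bigl\{(t,x_2):\ t_*<t<2t_*,\ N|x_2|<\mu t_*/4\bigr\}.
\]
If $(t,x_2)\in\Sigma$ and $x^0$ is the initial point of the trajectory through $(t,x)$, then
\[
|\Phi(0,x^0)|\le N|x_2|+1+\beta-\mu t+\frac{\mu t}8\le1-\frac{\mu t_*}8.
\]
Hence $\rho(t,x)=0$ for all $x_1\in\T$ and all $(t,x_2)\in\Sigma$.

\smallskip
\noindent\textbf{$\bullet$ Conclusion.}
Let $W\in C_c^\infty(\Sigma)$. The field $W\be$ is solenoidal, is annihilated by $\p_1^2$, and is supported in an open set where $\rho=0$. So $(\rho,u+W\be,\na\Pi)$ is a global strong solution with the same data. This proves the first assertion.

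For the initial density $1+S^2(\Phi(0,\cdot))$, the same estimates hold with $h/\sqrt2$ in place of $h$. We choose $\mu$ and $t_*$ to suit both cases. This solution is unique, by the argument of Section \ref{sec-proof}. It satisfies $\bar\rho=1$ on $\Sigma$, whereas $\bar\rho(0,\cdot)\ge1+m$. This proves the second assertion.
\end{proof}

\appendix
\section{Local smooth solutions}

\begin{lem}\label{lem-local}
Let $\rho_0\in W^{1,\infty}$ with $\inf\rho_0>0$, let $\na^2\rho_0$ and $u_0$ belong to $H^\infty$, and let $\dv u_0=0$. Then \eqref{HINS} has a solution on a maximal interval $[0,T^*[$, with $\rho\in L^\infty_{\rm loc}([0,T^*[;W^{1,\infty})$ and $u,\na\Pi,\na^2\rho\in C^\infty([0,T^*[;H^\infty)$. It is symmetric if the data are. The time $T^*$ cannot be finite if
\begin{equation}\label{cont}
\int_0^{T^*}\bigl(\|u\|_{W^{1,\infty}}^2+\|D_tu\|_{H^1}^2\bigr)dt<\infty.
\end{equation}
\end{lem}

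\begin{proof}
Constants here depend on $k$ and on the bounds for $\rho_0^{\pm1}$. For $k\ge3$, let
\[
\mathcal E_k=\|u\|_{H^k}^2+\|\na\rho\|_{L^\infty}^2+\|\na^2\rho\|_{H^{k-2}}^2,\qquad g=D_tu.
\]
For $|\alpha|\le k-1$, Leibniz' rule and $H^1\subset L^4$ give $\|[\p^\alpha,\rho]g\|\lesssim\mathcal E_k^{1/2}\|g\|_{H^{k-2}}$. We apply $\p^\alpha$ to the momentum equation and test with $\p^\alpha\p_tu$. This gives
\[
\frac d{dt}\|\p_1u\|_{H^{k-1}}^2+c\|g\|_{H^{k-1}}^2\lesssim\bigl(\|u\|_{L^\infty}^2+\|g\|_{H^{k-2}}^2\bigr)\mathcal E_k.
\]
For $|\alpha|\le k$, we test instead with $\p^\alpha u$. By \eqref{aniso}, the terms of $[\p^\alpha,\rho]g$ with at least two derivatives on $\rho$ are bounded in $L^2_{\rm v}(L^1_{\rm h})$ by $C\mathcal E_k^{1/2}\|g\|_{H^{k-2}}$. Hence
\[
|([\p^\alpha,\rho]g|\p^\alpha u)|\lesssim\|\na\rho\|_{L^\infty}\|g\|_{H^{k-1}}\|u\|_{H^k}+\mathcal E_k^{\frac12}\|g\|_{H^{k-2}}\|\p^\alpha u\|_\cH.
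\]
The convection terms in both equations are handled by the usual Moser estimates. After absorbing $\|g\|_{H^{k-1}}$ and $\|\p_1u\|_{H^k}$, we obtain
\begin{equation}\label{Ek}
\mathcal E_k(t)+\int_0^t\|g\|_{H^{k-1}}^2\lesssim\mathcal E_k(0)+\int_0^t\bigl(1+\|u\|_{W^{1,\infty}}^2+\|\na\rho\|_{L^\infty}^2+\|g\|_{H^{k-2}}^2\bigr)\mathcal E_k.
\end{equation}

Let $J_n$ be the orthogonal projection onto solenoidal fields with frequencies at most $n$. The approximate system
\[
D_t\rho=0,\qquad J_n(\rho D_tu)=\p_1^2u,\qquad u=J_nu,\qquad(\rho,u)|_{t=0}=(\rho_0,J_nu_0)
\]
is solved by contraction, since $J_n\rho J_n$ is coercive on the range of $J_n$. It preserves symmetry. It also satisfies \eqref{Ek}, because all the test fields used above lie in the range of $J_n$.

Testing with $\p_tu$ gives $\|g\|\lesssim\|\p_1^2u\|+\|u\cdot\na u\|\lesssim1+\mathcal E_3$. As $\|g\|_{H^1}^2\lesssim\|g\|\|g\|_{H^2}$, the case $k=3$ of \eqref{Ek} gives uniform bounds on a time interval depending only on $\mathcal E_3(0)$. By induction on $k$, \eqref{Ek} bounds every $\mathcal E_k$ on the same interval. Compactness gives a solution, and the equations give its regularity in time.

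Finally, if $T^*<\infty$ and \eqref{cont} holds, then $\|\na\rho\|_{L^\infty}$ is bounded on $[0,T^*[$. The same induction bounds every $\mathcal E_k$ there, so the solution extends beyond $T^*$.
\end{proof}

\end{document}
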